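\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Le}{\mathbb{L}^e}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\Xe}{\tilde{X}^e}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title{Shears and minimal orbits\\ of discretised rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reeve-Black and Vivaldi proved two theorems on discretised rotations by an
angle close to $\pi/2$. The return map commutes with a lattice of
translations, and, under a coprimality condition, its symmetric fixed points
have an explicit rational density. We give a short, self-contained proof of
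both. The return map is written as a product of shears of $\Z^2$, which carry
translations to translations. A single extra translation then shows that the
two congruences defining a symmetric fixed point are independent.
\end{abstract}

\maketitle

%=======================================================================
\section{Introduction}
%=======================================================================

Rounding a planar rotation to a lattice destroys its invariant curves, and
little is known about what replaces them. A much studied example is the
bijection
\begin{equation}\label{eq:F}
F:\Z^2\to\Z^2,\qquad F(x,y)=(\fl{\lambda x}-y,\;x),\qquad |\lambda|<2 .
\end{equation}
Its orbits are conjectured to be periodic. This is elementary for integer
$\lambda$, and has been proved for eight quadratic irrational values
\cite{LHV,ABPS}. For every parameter there are infinitely many symmetric
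periodic orbits \cite{AP}.

Reeve-Black and Vivaldi \cite{RV} examined the limit $\lambda\to0$, where the
orbits follow convex polygons. The polygons fall into classes indexed by the
sums of two squares. Their theorem A says that, in each class, the return map
to the diagonal commutes with a lattice of translations. Their theorem B gives,
for infinitely many classes, the density of the symmetric orbits that close
after one revolution. The proof, which also appears in \cite{Thesis}, computes
the error of $F^4$ at each vertex of the polygon, records it in a symbolic code,
and identifies the cylinder sets with cosets of nested lattices. The
distribution of the symbols is then followed from vertex to vertex, with the
help of a second code. The dynamics at large amplitude was taken up in
\cite{RV2}.

In this paper we prove both theorems, with the same domains and hypotheses,
using no result from these works. There are three steps.
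First, we undo the quarter-turn contained in each iterate of $F$. An orbit
becomes a staircase, whose vertical steps depend only on the column of a square
grid, and whose horizontal steps depend only on the row.
Second, it follows that crossing a grid line acts as a shear of the whole of
$\Z^2$, parallel to that line. We never need to compute this shear. It commutes
with the translations along the line, and this gives theorem A.
Third, a symmetric fixed point is characterised by the values of two residues.
Each is uniformly distributed, because shears are bijective. The coprimality
condition supplies a translation which fixes one residue and cycles the other,
so they are independent, and this gives theorem B.
No codes, cylinder sets or vertex errors appear.

The definitions and the two theorems are those of \cite{RV}. So are the idea of
passing a translation from one vertex to the next \cite[lemma 11]{RV} and the
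description of symmetric fixed points by two congruences \cite[lemma 13]{RV};
we prove the versions that we need. The first idea is related to the treatment
of quasi-rational polygons in outer billiards \cite{VS,Ko,GS}, and the second
rests on the classical theory of reversible maps \cite{DV}. The use of integer
shears to discretise area-preserving maps is also standard \cite{Ra,ET}.
Our contribution is the factorisation of the return map into globally defined
shears, and the independence argument that it permits.

Sections \ref{sec:Classes} and \ref{sec:Theorems} contain the definitions and
the statements of theorems A and B. In section \ref{sec:Staircase} we construct
the staircase and state that it follows the polygon for a quarter of a turn
(proposition \ref{prop:Itinerary}). This is verified in section
\ref{sec:Proofs}, most of which concerns a bounded number of points at the ends
of the domain, and which may be skipped at first reading. The shears are
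introduced in section \ref{sec:Shears}, and the theorems are proved in section
\ref{sec:Main}.

%=======================================================================
\section{Polygon classes}\label{sec:Classes}
%=======================================================================

Throughout, $\lambda>0$. We do not rescale the lattice, so the points and
vectors of \cite{RV} are ours multiplied by $\lambda$. Congruence modulo a
vector means congruence modulo its integer multiples. We let
$$
R(x,y)=(-y,x),\qquad G(x,y)=(y,x),\qquad D(x,y)=x-y,\qquad T=F^4,
$$
and note that $GFG=F^{-1}$. An orbit is \textbf{symmetric} if it is invariant
under $G$.

The \textbf{box} in column $m$ and row $n$, and its vector, are
$$
B_{m,n}=\{(x,y)\in\R^2:\fl{\lambda x}=m,\ \fl{\lambda y}=n\},
\qquad \bw_{m,n}=(2n+1,\,-(2m+1)).
$$
The corners $(m,n)/\lambda$ of the boxes are the \textbf{nodes}. Let $P$ be the
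even convex function obtained by interpolating $x^2$ linearly between
consecutive integers, and put $\cP(x,y)=P(\lambda x)+P(\lambda y)$. On $B_{m,n}$
the function $\cP$ is affine, with gradient $\lambda(2m+1,2n+1)$. Its level
curves are therefore convex polygons, invariant under $R$ and $G$. Oriented
clockwise, they have direction $\bw_{m,n}$ in $B_{m,n}$.

The values of $\cP$ at the nodes form the set $\cE$ of sums of two squares.
We fix $e\in\cE$, with successor $e'$ in $\cE$. Its \textbf{polygon class} is
the annulus
$$
A=\{z\in\R^2: e<\cP(z)<e'\}.
$$
From now on $\lambda$ is sufficiently small in terms of $e$, and implied
constants depend only on $e$.

Along a side of a box, $\cP$ varies linearly between two elements of $\cE$. So a
side that meets $A$ is crossed by every polygon in $A$, and all these polygons
pass through the same boxes. We list them clockwise as $B_0,B_1,\ldots$, with
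vectors $\bw_0,\bw_1,\ldots$, starting on the positive half of the diagonal
$x=y$. \textbf{Side $j$} is the common side of $B_{j-1}$ and $B_j$. We define
\begin{equation}\label{eq:u}
\bu_j=\begin{cases}
(1/(2m+1),\,0)&\text{if side $j$ is horizontal and lies in column $m$,}\\
(0,\,1/(2n+1))&\text{if side $j$ is vertical and lies in row $n$,}
\end{cases}
\end{equation}
and write $a_j=2v_j+1$ for the positive odd integer $1/\|\bu_j\|$.
Let side $k$ be the first one on the $x$-axis. Then $(v_1,\ldots,v_k)$ is the
\textbf{vertex list} of the class. Evaluating $\cP$ on the diagonal and on the
axis gives
$$
a:=a_1=2\fl{\sqrt{e/2}}+1,\qquad b:=a_k=2\fl{\sqrt e}+1,
\qquad B_0=B_{v_1,v_1},\qquad \bw_0=(a,-a).
$$
Put $K=2k-1$. By symmetry in the $x$-axis we have $a_{2k-j}=a_j$ and
$B_K=B_{v_1,-v_1-1}$. Thus $R$ maps the interior of $B_K$ onto that of $B_0$, and
$R\bw_K=\bw_0$.

Finally, let $q$ be the least common multiple of $a^2$ and of the products
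$a_ja_{j+1}$ with $1\le j<k$ and $a_j\ne a_{j+1}$. The lattice of the class is
$$
\Le=\bigl\langle \mathbf{L},\ \tfrac12(\mathbf{L}-\bw_0)\bigr\rangle,
\qquad \mathbf{L}=\frac qa\,(1,1).
$$
Since $q\bu_1=\frac12(\mathbf{L}\pm(q/a^2)\bw_0)$ and $q/a^2$ is odd, we also
have
\begin{equation}\label{eq:L}
\Le=\langle\bw_0,\ q\bu_1\rangle,\qquad \#(\Z^2/\Le)=q.
\end{equation}

%=======================================================================
\section{The return map and statement of the theorems}\label{sec:Theorems}
%=======================================================================

The surface of section is
$$
X=\{z\in\Z_{\ge0}^2:\ |D(z)|\le|D(Tz)|,\ \ |D(z)|<|D(T^{-1}z)|\}.
$$
For $z\in X$, let $\tau=\tau(z)$ be the least positive integer with
$F^\tau z\in X$. The \textbf{return map} is $\Phi(z)=F^\tau z$, and the
\textbf{return orbit} is $z,Fz,\ldots,F^\tau z$.

A lattice point $z$ is a \textbf{transition point} if $z$ and $Tz$ lie in
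different boxes. Let $\Sigma$ be the set of transition points $z$ such that, for
some node,
$$
\|z-(m,n)/\lambda\|_\infty\le\max(|2m+1|,|2n+1|)+2 .
$$
A point of $X$ is \textbf{regular} if it is not a transition point and it has a
return orbit contained in $A\setminus\Sigma$. Let $\tilde I^e$ be the largest
subinterval of $(e,e')$ such that every point of the set
$$
\Xe=\{z\in X:\cP(z)\in\tilde I^e\}
$$
is regular.\footnote{Thus a point whose return orbit leaves $A$ counts as
irregular, as it does in the proof of \cite[proposition 6]{RV} and in the
formula for $\Xe$ which follows that proof.}
A \textbf{symmetric fixed point} is a fixed point of $\Phi$ whose $F$-orbit is
symmetric. We write $\delta(e,\lambda)$ for the proportion of such points in
$\Xe$.

\begin{maintheorem}\label{thm:A}
Let $e\in\cE$, and let $\lambda$ be sufficiently small. If $l\in\Le$, and both
$z$ and $z+l$ lie in $\Xe$, then
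$$
\Phi(z+l)\equiv\Phi(z)+l\pmod{\bw_0}.
$$
\end{maintheorem}

\begin{maintheorem}\label{thm:B}
Let $e\in\cE$. Suppose that, for $i=1$ or for $i=k$, the integer $a_i$ is
coprime to each of $a_1,\ldots,a_k$ that differs from it. Then, for all
sufficiently small $\lambda$, the symmetric fixed points in $\Xe$ occupy exactly
$q/(ab)$ classes modulo $\Le$, and
$$
\delta(e,\lambda)=\frac1{(2\fl{\sqrt{e/2}}+1)(2\fl{\sqrt e}+1)}+O(\lambda).
$$
\end{maintheorem}

In particular, the lower limit of the density of all fixed points is at least
$1/(ab)$.

The class $e=0$, where $a=b=q=1$, is settled by inspection. Let $s$ be an integer
with $0<s<1/\lambda$. If $x\ge0$, $y\ge1$ and $x+y=s$, then $F$ acts as
$$
(x,y)\mapsto(-y,x)\mapsto(-1-x,-y)\mapsto(y-1,-1-x)\mapsto(x+1,y-1),
$$
while $F(s,0)=(0,s)$. This is a symmetric periodic orbit, which meets
$\Z_{\ge0}^2$ in the points with $x+y=s$. Only the one with $D\in\{-1,0\}$ can
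belong to $X$. It does so, and is regular, unless $s$ is within $O(1)$ of $0$ or
$1/\lambda$. Hence $\tilde X^0$ is non-empty and consists of symmetric fixed
points, and both theorems hold. \emph{In the rest of the paper $e\ge1$.}
Then $\|z\|_\infty>1/(2\lambda)$ on $A$.

%=======================================================================
\section{The staircase}\label{sec:Staircase}
%=======================================================================

To keep lattice points off the sides of the boxes, we put
$\hat z=z+(\epsilon,\epsilon)$. We choose $\epsilon\in(0,1/2)$, depending on
$\lambda$, so small that for each of the finitely many $z\in\Z^2$ with
$\cP(z)<e'+1$ the point $\hat z$ is interior to the box of $z$, and lies in $A$
if $z$ does. The \textbf{staircase} of $z$ is the sequence
$$
z_t=R^{-t}\,\widehat{F^tz}.
$$
If $z$ lies in column $\mu$, then (\ref{eq:F}) reads
$R^{-1}\widehat{Fz}=\hat z-(0,\mu+2\epsilon)$. If $z_t\in B_{m,n}$, then
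$R^tz_t$ lies in column $m$, $-n-1$, $-m-1$ or $n$, according as
$t\equiv0,1,2$ or $3 \pmod 4$. So the \textbf{step} $z_{t+1}-z_t$ equals,
respectively,
\begin{equation}\label{eq:Steps}
(0,\,-m-2\epsilon),\qquad (n+1-2\epsilon,\,0),\qquad
(0,\,-m-1+2\epsilon),\qquad (n+2\epsilon,\,0).
\end{equation}
These four vectors add up to $\bw_{m,n}$, and each has the direction of the
corresponding component of $\bw_{m,n}$. The vertical ones depend only on the
column, and have length between $|m|$ and $|m+1|$. The horizontal ones depend
only on the row, and have length between $|n|$ and $|n+1|$.

The next two statements, proved in section \ref{sec:Proofs}, contain all that we
shall use about $X$ and $\Xe$. Let
$$
\Delta=\{(x,x)\in A:x>0\},\qquad S=\{z\in\Z^2:-a\le D(z)<a\}.
$$

\begin{lemma}\label{lem:X}
The set $X\cap A$ lies within $O(1)$ of $\Delta$. At bounded distance from
$\Delta$, the map $T$ strictly increases $D$, and a lattice point $z$ belongs to
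$X$ if and only if
\begin{equation}\label{eq:X}
D(T^{-1}z)+D(z)<0\le D(z)+D(Tz).
\end{equation}
If both inequalities are strict, then they also hold strictly for $Gz$.
\end{lemma}

\begin{proposition}\label{prop:Itinerary}
\leavevmode
\begin{enumerate}
\item[(i)] If $z\in\Xe$, then $z\in S\cap B_0$ and $Tz=z+\bw_0$.
\item[(ii)] If $z\in\Xe$, then $\tau\equiv1\pmod4$, $\tau>4$ and
$\Phi(z)\in B_0$. The boxes visited by $z_0,\ldots,z_\tau$ are
$B_0,B_1,\ldots,B_K$, in this order.
\item[(iii)] Up to $O(1)$ points, $\Xe$ is the set of $(x,y)\in S$ for which
$x+y$ lies in a certain interval of length $(e'-e)/(a\lambda)$.
\end{enumerate}
\end{proposition}

%=======================================================================
\section{Proofs for section \ref{sec:Staircase}}\label{sec:Proofs}
%=======================================================================

\begin{proof}[Proof of lemma \ref{lem:X}]
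In the first quadrant all steps go right or down. Hence $D(Tz)>D(z)$ at the
points of this quadrant that are far from the $x$-axis. These include the points
near $\Delta$, where the definition of $X$ thus becomes (\ref{eq:X}). They also
include the points of $A$ with $0\le x\le y$. For such a point,
$|D(z)|\le|D(Tz)|$ forces $D(z)\le0\le D(Tz)$, and so $D(z)=O(1)$. If
$z\in X\cap A$ has $x>y$, we apply this to $Gz$, using
$D(T^{\pm1}Gz)=-D(T^{\mp1}z)$. The same identity gives the last assertion.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:Itinerary}]
We begin with two facts about a point $z\in X\cap B_0$.

\smallskip
(a) \emph{As long as the orbit of $z$ stays in $A\setminus\Sigma$, its staircase
can leave $B_j$ only for $B_{j+1}$.}

A step that leaves $B_j$ crosses a side across which $\bw_j$ points outwards, so
it suffices to show that this side meets $A$. Both ends of the step lie in $A$,
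and $\cP$ is monotone along it, unless the side lies on an axis. So suppose that
the step from $z_t=(x,y)$ crosses a side which lies on an axis and misses $A$.
The four half-axes being alike, let this side join $(m,0)/\lambda$ to
$\xi=(m+1,0)/\lambda$, with $m\ge0$. As $\cP(x,0)<\cP(z_t)<e'$, we have $\cP\le e$
on the side. Thus $\cP(z_t)>\cP(\xi)$, which together with the length of the step
gives
$$
0<(2m+1)\bigl((m+1)/\lambda-x\bigr)<y<m+1 .
$$
So $F^tz$ is within $m+2$ of the node $R^t\xi$, where the radius defining
$\Sigma$ is at least $2m+3$. Vertical steps near $\xi$ go down, so $z_{t+4}$ is
below the axis, and $F^tz$ is a transition point. Hence $F^tz\in\Sigma$, a
contradiction.

\smallskip
(b) \emph{If the orbit of $z$ stays in $A\setminus\Sigma$ up to a time $t_1$ at
which the staircase is in the half-plane $x<0$, then $\tau<t_1$.}

By (a), the staircase has crossed the segment $R^{-1}\Delta$ at some time $t_0$.
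The steps are bounded, so $t_0$ and $t_1-t_0$ are at least of order $1/\lambda$.
Since $\widehat{F^tz}=Rz_t$ for $t\equiv1\pmod4$, the $T$-orbit of $Fz$ crosses
$\Delta$. By (\ref{eq:X}), it contains a point $F^tz\in X$ with $t=t_0+O(1)$.

\smallskip
(i) Let $z\in\Xe$. Its first four steps go right or down, and $z$ is not a
transition point, so $z_0,\ldots,z_4$ lie in one box. If $D(z)\le0$, then
$D(Tz)\ge0$ by (\ref{eq:X}), so this box meets the diagonal and is $B_0$. Then
$Tz=z+\bw_0$, and (\ref{eq:X}) gives $D(z)\ge-a$. If $D(z)>0$, then
(\ref{eq:X}) is strict for $z$, hence for $Gz$. As $\cP(Gz)=\cP(z)$, we have
$Gz\in\Xe$. The previous case, now with strict inequality, gives $Gz\in B_0$ and
$D(Gz)>-a$. So $z\in S\cap B_0$, and again $Tz=z+\bw_0$.

\smallskip
(ii) The points $Fz,F^2z,F^3z$ lie outside the first quadrant, so $\tau\ge4$.
Suppose that $p=\Phi(z)$ is not in $B_0$. Then $p\in B_{m,n}$ with $m\ne n$, and
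$i/\lambda$ lies between the coordinates of $p$, where $i=\max(m,n)$. By lemma
\ref{lem:X}, $p$ is within $O(1)$ of the node $\xi=(i,i)/\lambda$. There $T$
moves points right and down, by at most $2i+1$ in each direction, so (\ref{eq:X})
gives
$$
\|p-\xi\|_\infty\le|D(p)|\le2i+1 .
$$
If $D(p)<0$, then $D(Tp)>0$, so $p$ is a transition point and lies in $\Sigma$.
If $D(p)>0$, then $D(T^{-1}p)<0$, so $T^{-1}p$ is a transition point. In this
case $p$ is to the right of and below $\xi$, while $T^{-1}$ moves it left and up.
Thus $\|T^{-1}p-\xi\|_\infty\le2i+1$, and $T^{-1}p\in\Sigma$. Both cases
contradict regularity.

So $p\in B_0$ and $z_\tau\in R^{-\tau}B_0$. By (a) and (b), either
$\tau\equiv1\pmod4$ and the staircase runs through $B_0,\ldots,B_K$, or
$\tau\equiv0\pmod4$ and it never leaves $B_0$. In the latter case
$D(T^{-1}p)+D(p)\ge D(z)+D(Tz)\ge0$, contrary to (\ref{eq:X}).

\smallskip
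(iii) Let $J=(e+C\lambda,\,e'-C\lambda)$, with $C$ a large constant. A point with
$\cP\in J$ is at distance at least of order $C$ from every node. If it also lies
in $X$ or in $S\cap B_0$, then it is within $O(1)$ of the diagonal, hence so far
inside $B_0$ that $T^{\pm1}$ translates it by $\pm\bw_0$. By (\ref{eq:X}), the
sets $X$ and $S\cap B_0$ therefore agree on $\cP^{-1}(J)$, and contain no
transition points there.

Take $z\in X$ with $\cP(z)\in J$. Within a box, four steps add up to a non-zero
vector tangent to the level lines. So each visit to a box ends, and changes
$\cP$ by $O(\lambda)$ throughout. Let $t_1$ be the first time at which the orbit
leaves $A\setminus\Sigma$ or the staircase enters $x<0$. By (a), only $O(1)$
boxes are visited before then. So $t_1$ is finite, and
$\cP(F^{t_1}z)=\cP(z)+O(\lambda)$, uniformly in $C$. On $\Sigma\cap A$ the
function $\cP$ is within $O(\lambda)$ of $\cE$. Hence, for large $C$, the point
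$F^{t_1}z$ is still in $A\setminus\Sigma$, and (b) shows that $z$ is regular.
Thus $\tilde I^e\supset J$. Since $\cP=\lambda a(x+y)+\text{const}$ on $B_0$, the
claim follows from this and (i).
\end{proof}

%=======================================================================
\section{The shears $U_j$}\label{sec:Shears}
%=======================================================================

Let $s_j(t)$, $t\in\Z$, be the path with $s_j(0)=(\epsilon,\epsilon)$ which takes
the steps (\ref{eq:Steps}) of the box $B_j$ at all times. Then
\begin{equation}\label{eq:s}
s_j(t+4)=s_j(t)+\bw_j .
\end{equation}
During a visit to $B_j$, including the step that leaves it, a staircase has the
form $c+s_j(t)$ with $c$ constant. We describe how $c$ changes from box to box.

Let $1\le j\le K$ and $c\in\Z^2$. The path $c+s_{j-1}(t)$ is monotone in each
coordinate, so it passes once across the line containing side $j$. Let $t(c)$ be
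the first time at which it is strictly beyond this line, and define
$$
U_j(c)=c+s_{j-1}(t(c))-s_j(t(c)),\qquad
W_j=U_j\circ\cdots\circ U_1,\qquad W_0=\mathrm{Id}.
$$
The paths $c+s_{j-1}$ and $U_j(c)+s_j$ meet at time $t(c)$. Hence, by proposition
\ref{prop:Itinerary}(ii) and induction on $j$, for $z\in\Xe$ and
$0\le t\le\tau$ we have
\begin{equation}\label{eq:Orbit}
z_t=W_j(z)+s_j(t)\qquad\text{whenever } z_t\in B_j .
\end{equation}

\begin{lemma}\label{lem:Shear}
The map $U_j$ is a bijection of $\Z^2$. It moves points parallel to side $j$,
commutes with the integer translations parallel to that side, and satisfies
$U_j(c+\bw_{j-1})=U_j(c)+\bw_j$.
\end{lemma}

\begin{proof}
Suppose that side $j$ is horizontal; otherwise exchange the coordinates. Then
$t(c)$ depends only on the ordinate of $c$. The boxes $B_{j-1}$ and $B_j$ lie in
the same column, so by (\ref{eq:Steps}) the vector $s_{j-1}(t)-s_j(t)$ is
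horizontal and integral. Thus $U_j(x,y)=(x+\phi(y),y)$ for some function
$\phi:\Z\to\Z$. This proves all but the last assertion, which follows from
(\ref{eq:s}) and $t(c+\bw_{j-1})=t(c)-4$.
\end{proof}

An integer $N$ is \textbf{admissible up to $j$} if it is divisible by $a$, and by
$a_ia_{i+1}$ whenever $1\le i<j$ and $a_i\ne a_{i+1}$. It is then divisible by
each of $a_1,\ldots,a_j$.

\begin{lemma}\label{lem:Transport}
Let $1\le j\le K$, and let $N$ be admissible up to $j$. For all $c\in\Z^2$,
$$
W_j(c+\bw_0)=W_j(c)+\bw_j,\qquad
W_j(c+N\bu_1)\equiv W_j(c)+N\bu_j\pmod{\bw_j}.
$$
\end{lemma}

\begin{proof}
By lemma \ref{lem:Shear}, for $i\le j$ the map $U_i$ turns translation by
$\bw_{i-1}$ into translation by $\bw_i$, and commutes with translation by the
integer vector $N\bu_i$. So we only need $N\bu_i\equiv N\bu_{i+1}\pmod{\bw_i}$
for $1\le i<j$. If the sides $i$ and $i+1$ of $B_i$ are parallel, then
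$\bu_i=\bu_{i+1}$. If they are perpendicular, then (\ref{eq:u}) gives
$$
a_ia_{i+1}(\bu_i-\bu_{i+1})=\pm\bw_i .
$$
Here $a_i\ne a_{i+1}$, since no box strictly between $B_0$ and $B_K$ is centred
on a line $y=\pm x$. Thus $a_ia_{i+1}$ divides $N$.
\end{proof}

%=======================================================================
\section{Translations and proof of the theorems}\label{sec:Main}
%=======================================================================

\begin{proof}[Proof of theorem \ref{thm:A}]
On $\Xe$ we have $\tau\equiv1\pmod4$ and $z_\tau\in B_K$. So (\ref{eq:s}) and
(\ref{eq:Orbit}) give
$$
\widehat{\Phi(z)}=Rz_\tau\equiv RW_K(z)+Rs_K(1)\pmod{\bw_0}.
$$
By (\ref{eq:L}), we have $l\equiv N\bu_1\pmod{\bw_0}$ for some multiple $N$ of
$q$. This $N$ is admissible up to $K$, because $a_{2k-j}=a_j$. Lemma
\ref{lem:Transport} now gives
$\Phi(z+l)-\Phi(z)\equiv NR\bu_K\pmod{\bw_0}$. Each of $NR\bu_K$ and $N\bu_1$ is
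either $(N/a,0)$ or $(0,N/a)$, and these two vectors differ by the integer
multiple $(N/a^2)\bw_0$.
\end{proof}

For theorem B we attach two residues to every $z\in\Z^2$:
$$
\alpha(z)=D(z)\bmod a,\qquad\qquad
\beta(z)=\bigl(\text{ordinate of }W_k(z)\bigr)\bmod b .
$$
As $b$ is odd, there is a unique residue $\beta^*$ with
$2\beta^*\equiv v_k\pmod b$.

\begin{lemma}\label{lem:Symmetric}
A point $z\in\Xe$ is a symmetric fixed point if and only if $\alpha(z)=0$ and
$\beta(z)=\beta^*$.
\end{lemma}

\begin{proof}
By proposition \ref{prop:Itinerary}(i), $\alpha(z)=0$ means that $D(z)$ is $0$ or
$-a$, that is,
\begin{equation}\label{eq:alpha}
F^\sigma z=Gz\quad\text{for some }\sigma\in\{0,4\}.
\end{equation}
We claim that $\beta(z)=\beta^*$ means that
\begin{equation}\label{eq:beta}
F^{2h+1}z=Gz\quad\text{for some even $h$ with }0\le h<\tau .
\end{equation}
This equation is equivalent to $F^{h+1}z=GF^hz$ and, since $R^h=\pm\mathrm{Id}$,
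to $z_{h+1}=R^{-1}Gz_h$. Now $R^{-1}G$ is the reflection in the $x$-axis, so
(\ref{eq:beta}) says that the step across side $k$ is bisected by this axis.
By (\ref{eq:Orbit}), that step is the only one of the path $W_{k-1}(z)+s_{k-1}$
to cross the axis. Let $y$ be the common ordinate of $W_{k-1}(z)$ and $W_k(z)$.
By (\ref{eq:Steps}), the vertical steps of this path have their midpoints at the
heights $y-v_k/2-ib/2$, $i\in\Z$. One of these is zero precisely when
$2y\equiv v_k\pmod b$, as claimed.

Let $z$ be a symmetric fixed point. If $D(z)\ne-a$, then (\ref{eq:X}) is strict,
so $Gz\in X$. But $Gz$ is in the orbit of $z$, which meets $X$ only at $z$, so
$Gz=z$. Thus (\ref{eq:alpha}) always holds, and (\ref{eq:beta}) follows with
$2h+1=\tau+\sigma$.

Conversely, assume (\ref{eq:alpha}) and (\ref{eq:beta}). Then $2h+1-\sigma$ is a
period of $z$. It is positive, because $z$ is far from the axis, and so it is at
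least $\tau$. Put $t=2h+1-\tau$. This is a multiple of $4$, with
$\sigma\le t<\tau$ and
$$
F^tz=F^{-\tau}Gz=G\Phi(z)\in B_0 .
$$
So the staircase is in $B_0$ up to time $t$. If $t>\sigma$, then
$D(F^{t-4}z)+D(F^tz)>2D(F^\sigma z)\ge0$. Applying $G$ we get
$D(T\Phi(z))+D(\Phi(z))<0$, contrary to (\ref{eq:X}). Hence $t=\sigma$, and
$\Phi(z)=z$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:B}]
Let $\Omega=\Z^2/\Le$, a group of order $q$. By (\ref{eq:L}), $\alpha$ is a
homomorphism of $\Omega$ onto $\Z/a\Z$. By lemmas \ref{lem:Shear} and
\ref{lem:Transport}, $W_k$ induces a bijection of $\Omega$ onto
$\Z^2/\langle\bw_k,q\bu_k\rangle$. Since $\bw_k=(-1,-b)$ and $\bu_k$ is
horizontal, the ordinate modulo $b$ is a homomorphism of the latter group onto
$\Z/b\Z$. So $\alpha$ and $\beta$ are both well defined and uniformly distributed
on $\Omega$.

To prove that they are independent, it suffices to find a translation that
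preserves one of them and adds a fixed unit to the other. For then the second is
uniformly distributed on each level set of the first.

\smallskip\noindent
\emph{Case 1: the hypothesis holds for $i=1$.}
Let $N$ be $a$ times the product of those terms of $a_1,\ldots,a_k$ that differ
from $a$. It is admissible up to $k$, so translation by $N\bu_1$ preserves
$\beta$, by lemma \ref{lem:Transport}. It adds $\pm N/a$ to $\alpha$, and this is
a unit modulo $a$.

\smallskip\noindent
\emph{Case 2: the hypothesis holds for $i=k$.}
We may assume that $a<b$, since otherwise case 1 applies. Let side $j$ be the
vertical side through which the polygons enter column $v_k$. Then
$a_1,\ldots,a_j$ are smaller than $b$, hence coprime to it. Let
$N=a\cdot a_1\cdots a_j$, which is admissible up to $j$. Translation by $N\bu_1$
preserves $\alpha$, because $a^2$ divides $N$. The sides $j+1,\ldots,k$ are
horizontal, so $W_j$ and $W_k$ have the same ordinate, and $\bw_j$ has ordinate
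$-b$. By lemma \ref{lem:Transport}, the translation adds $N/a_j$ to $\beta$, and
this is a unit modulo $b$.

\smallskip
Thus $(\alpha,\beta)=(0,\beta^*)$ on exactly $q/(ab)$ elements of $\Omega$.
The strip $S$ is a system of representatives of $\Z^2$ modulo $\bw_0$. The sum
$x+y$ is unchanged by adding $\bw_0$, and increases by $q/a$ on adding $q\bu_1$.
So the points of $S$ with $q/a$ consecutive values of $x+y$ represent each
element of $\Omega$ once. By proposition \ref{prop:Itinerary}(iii), every element
of $\Omega$ has $(e'-e)/(q\lambda)+O(1)$ representatives in $\Xe$. Both assertions
now follow from lemma \ref{lem:Symmetric}.
\end{proof}

Case 1 requires only an integer $N$, admissible up to $k$, with $N/a$ coprime to
$a$. Such an integer may exist when the hypothesis of theorem B fails. The first
class excluded in \cite{RV} is $e=49$, for which
$(a_1,\ldots,a_8)=(9,11,7,13,13,13,1,15)$. Here $N=9\cdot5\cdot7\cdot11\cdot13$
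will do, and so $\delta(49,\lambda)=1/135+O(\lambda)$.

\end{document}
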